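\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\BOX}{\rule{2mm}{2mm}}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\HH}{\mathbb H}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{thm}[lemma]{THEOREM}
\newtheorem{prop}[lemma]{PROPOSITION}
\newtheorem{cor}[lemma]{COROLLARY}
\newtheorem{conj}[lemma]{CONJECTURE}
\numberwithin{equation}{section}

\begin{document}

\title{On optimal canonical degree bounds\\
for curves of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth projective variety of dimension $n\geq2$ and let $\rho$ be
a rational number strictly between $1$ and $n$. We construct a smooth finite
cover of $X$, of general type and with finite Albanese map, on which every
curve satisfies $KC\leq\rho(2g-2)$ and a Zariski dense set of curves attains
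equality. We also show that, on every such $X$ and in particular on every
abelian variety of dimension $n\geq 2$, an abc inequality valid for all normal
crossing divisors and for curves of arbitrary gonality must have coefficient at
least $n$.
\end{abstract}

\section{Introduction}

We determine the best linear bound for the canonical degree of a curve in terms
of its genus on a class of varieties with maximal Albanese dimension. The class
contains a finite cover of every smooth projective variety of dimension at
least two.

Varieties are complex and irreducible. A curve in a projective variety $Y$ is a
nonconstant morphism $f:C\to Y$ from a smooth projective curve. We write
$MC=\deg f^*M$ for a divisor $M$, and
$$\chi(C)=2g(C)-2,\qquad \chi_D(C)=\chi(C)+\#f^{-1}(D),$$
the latter when $f(C)$ is not contained in the divisor $D$. A set of curves is
called dense if the union of their images is Zariski dense. For $Y$ smooth of
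general type, let $a(Y)$ be the infimum of the positive numbers $a$ for which
$K_YC-a\chi(C)$ is bounded above on the curves that are birational onto their
images and do not lie in some fixed proper closed subset. The geometric
Lang--Vojta conjecture is the statement that $a(Y)$ is finite. Our main result
concerns its value.

\begin{thm}\label{main}
Let $X$ be a smooth projective variety of dimension $n\geq2$ and $\rho$ a
rational number with $1<\rho<n$. There is a finite surjective morphism
$Y\to X$, where $Y$ is smooth with ample canonical divisor and finite Albanese
map, such that
$$K_YC\leq\rho\,(2g(C)-2)$$
for every curve in $Y$, with equality for a dense set of curves. Moreover
$a(Y)=\rho$.
\end{thm}

Lu \cite{Lu} proved that $KC\leq4K^2$ for rational and elliptic curves on a
minimal surface with maximal Albanese dimension. He stressed the problem of
obtaining optimal bounds, and pointed to arbitrary curves and to the abc
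conjecture for abelian varieties as the next goals. The existence of bounds has
since been established in wide generality. Yamanoi \cite{Yam} showed that
$a(Y)$ is finite for varieties of general type with maximal Albanese dimension.
Guo, Hou and Xie \cite{GHX} obtain the finiteness of rational and elliptic
curves on all surfaces of general type from announced work of OpenAI on Vojta's
conjecture.

Much less is known about the optimal constant. Lu and Miyaoka \cite{LM} and
Miyaoka \cite{Miya} gave explicit upper bounds for surfaces under conditions on
the Chern numbers. Autissier, Chambert-Loir and Gasbarri \cite{ACG} used Hecke
translates of curves in Shimura varieties to show that $a(Y)$ can be as large
as $\dim Y$. Their examples are the source of our extremal curves. What we add
is a way to carry these curves to a cover of an arbitrary variety and to give
their ratio a prescribed value, together with the proof that no other curve on
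the cover does better.

The covers in Theorem~\ref{main} have large fundamental groups. Allowing a
small error, we can reach the value $n$ without changing the fundamental group,
and in the logarithmic setting without changing the variety.

\begin{thm}\label{log}
Let $X$ be a smooth projective variety of dimension $n\geq2$ and let
$0<\epsilon<1$.
\begin{enumerate}
\item There is a reduced simple normal crossing divisor $D$ on $X$, with
$K_X+D$ ample, such that $(K_X+D)C\leq(n+\epsilon)\chi_D(C)$ for every curve
not in $D$, while the curves with $(K_X+D)C\geq(n-\epsilon)\chi_D(C)$ are
dense.
\item There is a finite surjective morphism $Y\to X$ inducing an isomorphism of
fundamental groups, with $Y$ smooth and $K_Y$ ample, such that
$K_YC\leq(n+\epsilon)\chi(C)$ for every curve, while $a(Y)\geq n-\epsilon$.
\end{enumerate}
\end{thm}

In particular $a(Y)$ comes arbitrarily close to $n$ on simply connected
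varieties, and on ramified covers of any given abelian variety which have that
abelian variety as their Albanese torus.

Over function fields, Vojta's general abc conjecture \cite{Vojta} predicts the
coefficient $1$ for curves of bounded gonality. Levin \cite{Levin} showed, by
means of certain elliptic surfaces, that the degree bound in Vojta's conjecture
cannot be dropped. The following corollary of the proof of Theorem~\ref{log}
shows that this happens on every variety of dimension at least two, and for
every coefficient below the dimension.

\begin{cor}\label{abc}
Let $X$ be a smooth projective variety of dimension $n\geq2$, for instance an
abelian variety, and let $0<a<n$. There are a divisor $D$ as in
Theorem~\ref{log} and a number $\delta>0$ such that, for every real function
$b$ of the gonality, the curves with
$$(1-\delta)(K_X+D)C>a\,\chi_D(C)+b(\mathrm{gon}\,C)$$
are dense.
\end{cor}

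The general upper bound suggested by \cite{ACG} is the following; see
\cite{CR} for the case of surfaces.

\begin{conj}\label{conj}
Every smooth projective variety $Y$ of general type satisfies
$a(Y)\leq\dim Y$.
\end{conj}

We do not prove this conjecture, even for surfaces with maximal Albanese
dimension. Our results verify it on suitable covers of every variety, show that
all rational values between $1$ and $\dim Y$ occur, and show that no hypothesis
on the fundamental group could lower the bound. We also give an example in
which its analogue for compact complex manifolds fails.

The proof of Theorem~\ref{main} runs as follows. We start from $B^n$, where $B$
is an arithmetic curve of large genus and bounded gonality, and construct $Y$
as a cover of $B^n$ whose branching depends on independent transcendental
parameters. If the image of a curve in $B^n$ is defined over the ground field
of the construction, it meets the branch locus transversally, and its genus can
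be computed exactly. Among these curves the Hecke curves are extremal. If the
image is not defined over that field, then it moves in a family, and this
forces its genus to be strictly too large to compete.

Section 2 collects the facts on Hecke curves and fibre products. Section 3
treats the curves that move. Theorem~\ref{main} is proved in Section 4, and the
remaining statements in Section 5.

\section{Hecke curves and general fibre products}

All fields of definition below are countable algebraically closed subfields of
$\CC$.

Let $\Gamma\subset PSL_2(\RR)$ be a torsion free arithmetic lattice, let
$B^\circ=\Gamma\backslash\HH$, and let $B$ be its smooth compactification. Let
$V\subset B^n$ be a closed subvariety of dimension one, with normalization $T$
and coordinate maps $x_i:T\to B$. Its degree is $\sum_i\deg x_i$. We call $V$,
or $T$, a {\em Hecke curve} if every $x_i$ is nonconstant and unramified over
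$B^\circ$, and the set $T^\circ=x_i^{-1}(B^\circ)$ does not depend on $i$. The
next lemma is standard; compare \cite{ACG}.

\begin{lemma}\label{hecke}
The Hecke curves are dense in $B^n$. Only finitely many of them have degree
below a given bound. Each is defined over any field of definition of
$(B,B^\circ)$.
\end{lemma}

\noindent{\bf Proof:} Since $\Gamma$ is arithmetic, its commensurator is dense
in $PSL_2(\RR)$. For $h_1,\dots,h_n$ in the commensurator, the group
$\Gamma'=\bigcap_ih_i^{-1}\Gamma h_i$ has finite index in each
$h_i^{-1}\Gamma h_i$. Hence every coordinate of the map
$$\Gamma'\backslash\HH\to(B^\circ)^n,\qquad
\tau\mapsto(h_1\tau,\dots,h_n\tau),$$
is a finite unramified covering, and the closure of the image is a Hecke curve.
For fixed $\tau$ and varying $h_i$ these points are dense.

The group $\Gamma$ has finitely many subgroups of each finite index, and each
corresponding covering surface has finitely many automorphisms. So there are
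finitely many tuples $(T^\circ,x_1,\dots,x_n)$ of bounded degree, up to
isomorphism. If $k$ is a field of definition, then $\mathrm{Aut}(\CC/k)$
permutes the finitely many Hecke curves of each degree. As $k$ is algebraically
closed, they are defined over $k$. \BOX

\begin{lemma}\label{base}
Let $\chi_0\geq2$ and $\gamma\geq4$ be even integers. There is a compact curve
$B=\Gamma\backslash\HH$ as above with $\chi(B)=\chi_0$ and with a morphism
$B\to\PP^1$ of degree $\gamma$.
\end{lemma}

\noindent{\bf Proof:} On the genus two curve $B_0:y^2=x^6-1$, the function
$x^6$ is a Galois covering of $\PP^1$ with ramification indices $6,2,6$ over
$0,1,\infty$. So $B_0$ is uniformized by a subgroup of finite index in the
triangle group $(2,6,6)$, which is arithmetic \cite{Tak}. Also $B_0$ is a
ramified double cover of the elliptic curve $E:y^2=u^3-1$. Take an isogeny
$E'\to E$ of degree $\chi_0/2$ and put $B=B_0\times_EE'$. This is a ramified
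double cover of $E'$, hence connected, and it is unramified of degree
$\chi_0/2$ over $B_0$. Compose $B\to E'$ with a map $E'\to\PP^1$ of degree
$\gamma/2$. \BOX\\

Now let $X$ be smooth and projective of dimension $n\geq2$, and let
$\phi:X\to\PP^n$ be a finite morphism. Put
\begin{equation}\label{data}
L=\phi^*{\cal O}(1),\qquad R=K_X+(n+1)L,\qquad r=\frac{RL^{n-1}}{L^n}.
\end{equation}
By Kodaira vanishing and Castelnuovo--Mumford regularity, $R$ is globally
generated, hence nef. We use the same letter for a divisor and its pullbacks.

\begin{lemma}\label{fibre}
Let $k$ be a field of definition of $X$ and $\phi$, and let
$g\in PGL_{n+1}(\CC)$ lie in no proper closed subset defined over $k$. Let $W$
be a smooth projective variety of positive dimension and $h:W\to\PP^n$ a finite
morphism, both defined over $k$. Then the fibre product $W^\sharp$ of
$g\circ\phi$ and $h$ is smooth and connected of dimension $\dim W$, and
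$$K_{W^\sharp}=K_W+R.$$
If $W$ is a curve, then $RW^\sharp=r\,LW^\sharp$.
\end{lemma}

\noindent{\bf Proof:} The scheme $W^\sharp$ is the inverse image of the
diagonal under the morphism $X\times W\to\PP^n\times\PP^n$. By Kleiman's
theorem \cite{Kl}, it is smooth of the expected dimension whenever $g$ lies in
a certain dense open set defined over $k$, and our $g$ does. The image of
$X\times W$ has dimension greater than $n$, so $W^\sharp$ is connected by the
theorem of Fulton and Hansen \cite{FH}. Its normal bundle is the pullback of
$T_{\PP^n}$, and adjunction gives the canonical divisor.

If $W$ is a curve and $H=h^*{\cal O}(1)$, then the class of $W^\sharp$ in
$X\times W$ is $L^n+L^{n-1}H$. Hence $MW^\sharp=(ML^{n-1})\deg H$ for every
divisor $M$ on $X$. Apply this to $R$ and to $L$. \BOX

\section{The key proposition}

We use the usual inequality for curves in a covering family, which underlies
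the work of Clemens \cite{Cl}, Ein \cite{Ein} and Chen \cite{Chen} on very
general hypersurfaces. We need it in the following form.

\begin{lemma}\label{move}
Let $W$ be a smooth projective variety and $\Delta$ a reduced simple normal
crossing divisor on $W$, both defined over $k$. Let $f:C\to W$ be a curve whose
image lies in no proper closed subset defined over $k$. Then
$$(K_W+\Delta)C\leq\chi_\Delta(C).$$
\end{lemma}

\noindent{\bf Proof:} Spreading out $C$, $f$ and the points of $f^{-1}(\Delta)$
gives a smooth variety $U$, a smooth projective family of curves
${\cal C}\to U$ and a morphism $F:{\cal C}\to W$, all defined over $k$. The map
$f$ is the fibre over a complex point lying above the generic point of $U$.
After shrinking $U$, the set $F^{-1}(\Delta)$ is a disjoint union ${\cal S}$ of
$\#f^{-1}(\Delta)$ sections. By hypothesis $F$ is dominant.

At a general complex point $p\in{\cal C}$, the differential of $F$ is
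surjective and does not vanish on the tangent line to the fibre. So there is a
germ of submanifold $U'\subset U$ of dimension $\dim W-1$, passing through the
image of $p$, such that the restriction of $F$ to
${\cal C}'={\cal C}\times_UU'$ is a local isomorphism at $p$. Pulling back
logarithmic forms of top degree gives a map of line bundles
$$F^*{\cal O}(K_W+\Delta)\to{\cal O}(K_{{\cal C}'}+{\cal S})$$
which is nonzero at $p$. Compare degrees on the fibre through $p$. These
degrees are the same on all fibres of ${\cal C}$, so they equal $(K_W+\Delta)C$
and $\chi_\Delta(C)$. \BOX\\

Let $B$ be a smooth projective curve defined over $k_0$, with
$\chi_0=\chi(B)>0$, and let $\ell$ be a positive integer. Choose points
$$a_{ij}\in B(\CC),\qquad 1\leq i\leq n,\quad 1\leq j\leq2\ell,$$
which are algebraically independent over $k_0$. By this we mean that their
coordinates generate a field of transcendence degree $2n\ell$ over $k_0$. Let
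$B_i\to B$ be a double cover branched exactly at $a_{i1},\dots,a_{i,2\ell}$,
and put
$$P=B_1\times\dots\times B_n.$$

We record one consequence of independence. Let $W$ be a smooth projective
variety and $(x_1,\dots,x_n):W\to B^n$ a morphism, both defined over $k_0$.
Then
\begin{equation}\label{snc}
\sum_{i,j}x_i^*(a_{ij})\ \mbox{ is a reduced simple normal crossing divisor.}
\end{equation}
To see this, add the terms one at a time. The strata of the divisor already
formed are defined over a field over which the next point $a_{ij}$ is
transcendental. So $a_{ij}$ is not a critical value of $x_i$ on $W$ or on any
of these strata.

\begin{prop}\label{key}
Let $C\to P$ be a curve. Let $x_i:C\to B$ be the induced maps,
$d_i=\deg x_i$ and $d=\sum_id_i$. If the image of $C$ in $B^n$ is not defined
over $k_0$, then
$$\chi(C)\geq\Big(\frac{\chi_0}{n-1}+\ell-\frac n2\Big)d.$$
\end{prop}

\noindent{\bf Proof:} Let $V\subset B^n$ be the smallest closed subset defined
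over $k_0$ that contains the image of $C$. It is irreducible, and $s=\dim V$
satisfies $2\leq s\leq n$. Let $W\to V$ be a resolution defined over $k_0$. The
curve $C$ lifts to $W$, and its image lies in no proper closed subset of $W$
defined over $k_0$. There are only countably many such subsets, so the image
contains a point $v$ lying in none of them. Thus $k_0(v)$ has transcendence
degree $s$ over $k_0$.

The points $a_{ij}$ generate a field of transcendence degree at least
$2n\ell-s$ over $k_0(v)$. Choose a set $J$ of $2n\ell-s$ pairs $(i,j)$ for
which the $a_{ij}$ are algebraically independent over $k_0(v)$. Let $k$ be the
algebraic closure of the field they generate over $k_0$. By additivity of
transcendence degrees, $k(v)$ has transcendence degree $s$ over $k$. So the
image of $C$ lies in no proper closed subset of $W$ defined over $k$.

By (\ref{snc}), Lemma~\ref{move} applies over $k$ to
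$\Delta=\sum_{(i,j)\in J}x_i^*(a_{ij})$. Each $x_i:C\to B$ factors through
$B_i$, so the pullback of $\Delta$ to $C$ has only even multiplicities. Its
support therefore has at most $\frac12\Delta C$ points. Since only $s$ pairs
were omitted, $\Delta C\geq(2\ell-n)d$. Hence
\begin{equation}\label{first}
\chi(C)\geq K_WC+\tfrac12\Delta C\geq K_WC+\Big(\ell-\frac n2\Big)d.
\end{equation}

Number the factors so that $d_1\geq\dots\geq d_n$. Since $x_1$ is nonconstant,
there is a set $I$ of $s$ indices, containing $1$, such that $W\to B^I$ is
surjective and generically finite. Its ramification divisor is effective and
defined over $k_0$, so it does not contain the image of $C$. As $s\geq2$, we
get
$$K_WC\geq\chi_0\sum_{i\in I}d_i\geq\chi_0(d_1+d_n)\geq\frac{\chi_0}{n-1}\,d,$$
the last step because $d\leq(n-1)d_1+d_n$. Substitute this in (\ref{first}).
\BOX

\section{Proof of the main theorem}

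Fix a finite morphism $\phi:X\to\PP^n$, with $L$, $R$ and $r$ as in
(\ref{data}). Fix an integer $c$ such that $cL-R$ is nef, and an even integer
$\gamma\geq4$ such that $\gamma r$ is an integer. Put
$$t=\frac{n(\rho-1)}{n-\rho}>0,\qquad\mbox{so that}\qquad
\rho=\frac{t+1}{t/n+1}.$$
Let $\beta$ be a large integer such that $t\beta$ is an even integer, and set
$$\chi_0=t\beta,\qquad \ell=\beta-\gamma r.$$
As $\beta\to\infty$,
$$\frac{\chi_0+\ell+\gamma c}{\chi_0/(n-1)+\ell-n/2}\longrightarrow
\frac{t+1}{t/(n-1)+1}<\rho.$$
So we may fix $\beta$ such that $\ell\geq n$ and
\begin{equation}\label{gap}
\chi_0+\ell+\gamma c<\rho\Big(\frac{\chi_0}{n-1}+\ell-\frac n2\Big).
\end{equation}

Take $B$ and the map $B\to\PP^1$ of degree $\gamma$ from Lemma~\ref{base}.
Composing with the quotient map $(\PP^1)^n\to\mathrm{Sym}^n\PP^1=\PP^n$ gives a
finite morphism $B^n\to\PP^n$. Under it, ${\cal O}(1)$ pulls back to a sum of
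divisors of degree $\gamma$, one from each factor. Let $k_0$ be a field of
definition of all these data. Construct $P\to B^n$ as in Section~3, and let
$k_1\supset k_0$ be a field of definition of this cover. Choose
$g\in PGL_{n+1}(\CC)$ lying in no proper closed subset defined over $k_1$. In
the notation of Lemma~\ref{fibre}, we set
$$Y=P^\sharp.$$

The variety $Y$ is smooth, and it is finite and surjective over both $X$ and
$P$. So $K_Y=K_P+R$ is ample. Since $P$ embeds in a product of Jacobians, the
Albanese map of $Y$ is finite.

Let $C\to Y$ be a curve, and let $d>0$ be the sum of the degrees of its $n$
maps to $B$. By the Riemann--Hurwitz formula, $K_{B_i}$ is numerically the
pullback of a divisor of degree $\chi_0+\ell$ on $B$. Hence
\begin{equation}\label{deg}
K_YC=(\chi_0+\ell)d+RC,\qquad LC=\gamma d.
\end{equation}
Let $V$ be the image of $C$ in $B^n$.\\

Suppose first that $V$ is not defined over $k_0$. By (\ref{deg}) we have
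$K_YC\leq(\chi_0+\ell+\gamma c)d$. Proposition~\ref{key} and (\ref{gap}) then
give $K_YC<\rho\chi(C)$.\\

Suppose now that $V$ is defined over $k_0$. Let $T$ be its normalization, $e_i$
the degree of $x_i:T\to B$, and $e=\sum_ie_i$. By (\ref{snc}), the divisor
$\sum x_i^*(a_{ij})$ on $T$ consists of $2\ell e$ distinct points. So
$T\times_{B^n}P$ is smooth, and its map to $T$ has ramification index two at
every point above this divisor and is unramified elsewhere. The curve $C$ maps
to a connected component $T'$ of this fibre product, and
$$\chi(T')=\deg(T'/T)\,(\chi(T)+\ell e).$$

The curve $T'$ is defined over $k_1$. By Lemma~\ref{fibre}, $Z=(T')^\sharp$ is
a smooth connected curve, and $C\to Y$ factors through $Z$. Put
$d_Z=e\deg(Z/T)$, so that $d=d_Z\deg(C/Z)$. The same lemma gives
$RZ=\gamma r\,d_Z$ and $K_Z=K_{T'}+R$. Since $\beta=\ell+\gamma r$, we obtain
the exact formulas
\begin{equation}\label{exact}
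K_YZ=(\chi_0+\beta)d_Z,\qquad
\chi(Z)=\Big(\frac{\chi(T)}e+\beta\Big)d_Z.
\end{equation}
The Riemann--Hurwitz formula gives
$$\chi(T)\geq\chi_0\max_ie_i\geq\chi_0e/n,$$
and both are equalities exactly when $T$ is a Hecke curve. Since
$\rho=(\chi_0+\beta)/(\chi_0/n+\beta)$, it follows from (\ref{exact}) that
$$K_YC=\deg(C/Z)\,K_YZ\leq\rho\deg(C/Z)\,\chi(Z)\leq\rho\chi(C).$$
Equality holds exactly when $T$ is a Hecke curve and $C\to Z$ is unramified.
This proves the inequality for all curves.\\

By Lemma~\ref{hecke}, every Hecke curve $V$ is defined over $k_0$. Its inverse
image in $Y$ is the union of the images of the corresponding curves $Z$, all of
which attain equality. Replacing $Z$ by the normalization of its image cannot
decrease the ratio $K_YZ/\chi(Z)$, so these normalizations attain equality as
well. They are dense, because the Hecke curves are dense and $Y\to B^n$ is
finite and surjective. By Lemma~\ref{hecke} and (\ref{deg}), only finitely many
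of them have canonical degree below a given bound. So for $a<\rho$ the quantity
$K_YC-a\chi(C)$ is unbounded on those that do not lie in a given proper closed
subset. Thus $a(Y)=\rho$. \BOX

\section{Divisors on a fixed variety}

We regard $\PP^n$ as the space of effective divisors of degree $n$ on $\PP^1$,
and write $\sigma:(\PP^1)^n\to\PP^n$ for the sum map. For $u\in\PP^1$ let $H_u$
be the hyperplane of divisors containing $u$. These hyperplanes are in general
position. The next lemma is an algebraic form of the classical second main
theorem for algebroid functions.

\begin{lemma}\label{osc}
Let $f:C\to\PP^n$ be a curve of degree $d$. Let $\Sigma'\subset\PP^1$ be a
finite set with more than $2n$ elements such that $f(C)\not\subset H_u$ for
$u\in\Sigma'$, and let $S=\bigcup_{u\in\Sigma'}f^{-1}(H_u)$. Then
$$\chi(C)+\#S\geq(\#\Sigma'-2n)\,d/n.$$
\end{lemma}

\noindent{\bf Proof:} The map $f$ defines an effective divisor on
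$C\times\PP^1$, finite of degree $n$ over $C$ and of degree $d$ over $\PP^1$.
One of its components has degrees $n'$ over $C$ and $d'$ over $\PP^1$ with
$d'/n'\geq d/n$. Let $C'$ be the normalization of this component. Adjunction
gives $\chi(C')\leq n'\chi(C)+2d'(n'-1)$. Every point of $C'$ above $\Sigma'$
lies above $S$, so the Riemann--Hurwitz formula for $C'\to\PP^1$ gives
$$(\#\Sigma'-2)d'\leq\chi(C')+n'\#S.$$
Hence $(\#\Sigma'-2n')d'\leq n'(\chi(C)+\#S)$. Divide by $n'$. \BOX\\

\noindent{\bf Proof of Theorem~\ref{log}:} Fix an integer $m>n$ such that
\begin{equation}\label{m}
n-\epsilon<n\Big(1-\frac1m\Big),\qquad
\Big(\frac1n-\frac1m\Big)^{-1}<n+\epsilon.
\end{equation}
Choose a finite morphism $\phi:X\to\PP^n$ with $L=mL_0$ for an ample divisor
$L_0$. Let $c$ be an integer such that $cL-K_X$ is nef. Let $G\subset\PP^n$ be
a hypersurface, of degree $b_0$ say, outside which $\phi$ is unramified.

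For a large integer $q$, let $\Sigma\subset\PP^1$ consist of $0$, $\infty$ and
the $(q-2)$-th roots of unity. The curve $\PP^1\setminus\Sigma$ is a finite
unramified cover of the modular curve $\PP^1\setminus\{0,1,\infty\}$, so
Lemma~\ref{hecke} applies to it. Compose $\phi$ with a general automorphism of
$\PP^n$, and move $G$ accordingly. This does not change $L$, $c$ or $b_0$. By
Kleiman's theorem, each $\phi^*H_u$ with $u\in\Sigma$ is then smooth and
$$D=\sum_{u\in\Sigma}\phi^*H_u$$
has simple normal crossings. For any curve we write $d=LC$. Since $R$ is nef,
\begin{equation}\label{KD}
(q-n-1)d\leq(K_X+D)C\leq(q+c)d.
\end{equation}
For a curve not in $D$, Lemma~\ref{osc} gives $\chi_D(C)\geq(q-2n)d/n$. For
large $q$ this proves the upper bound in (1), and $K_X+D$ is ample.

Let $T$ be a Hecke curve for $\PP^1\setminus\Sigma$, of degree $e$, whose image
under $\sigma$ is not contained in $G$. Each coordinate is an unramified
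covering $T^\circ\to\PP^1\setminus\Sigma$. So all coordinates have the same
degree $e/n$, and
$$\chi(T)+\#(T\setminus T^\circ)=(q-2)e/n.$$
Let $C$ be the normalization of a component of $T\times_{\PP^n}X$. The map
$C\to T$ is branched over at most $b_0e$ points. The inverse image of $D$ in
$C$ is that of $T\setminus T^\circ$, and $d=e\deg(C/T)$. Hence
\begin{equation}\label{low}
\chi_D(C)\leq\Big(\frac{q-2}n+b_0\Big)d.
\end{equation}
These curves are dense in $X$ by Lemma~\ref{hecke}. For large $q$, (\ref{KD})
and (\ref{low}) give the lower bound in (1).

For (2), let $Y\to X$ be the fibre product of the $q$ cyclic covers of degree
$m$ defined by $L_0$ and the divisors $\phi^*H_u$. Since $D$ has simple normal
crossings, $Y$ is smooth, and $Y\to X$ is a tower of cyclic covers, each
totally branched along a smooth ample divisor. In dimension at least two, such
a cover induces an isomorphism of fundamental groups \cite{Cor}. We have
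$$K_Y=K_X+q\Big(1-\frac1m\Big)L,$$
which is ample for large $q$.

The image in $\PP^n$ of a curve $C\to Y$ lies in fewer than $n$ of the
hyperplanes $H_u$. Each of the others with $u\in\Sigma$ pulls back to $m$ times
an effective divisor on $C$. So Lemma~\ref{osc} gives
$$\chi(C)\geq\Big(\frac{q-3n}n-\frac qm\Big)d,\qquad\mbox{while}\qquad
K_YC\leq(q+c)d.$$
By (\ref{m}), this proves the upper bound in (2) for large $q$.

Finally, let $C$ be one of the curves in (\ref{low}), and let $C'$ be the
normalization of a component of $C\times_XY$. The map $C'\to C$ is unramified
away from $D$, so $\chi(C')\leq\deg(C'/C)\chi_D(C)$. With $d'=LC'$ we get
$$\chi(C')\leq\Big(\frac{q-2}n+b_0\Big)d',\qquad
K_YC'\geq\Big(q\Big(1-\frac1m\Big)-n-1\Big)d'.$$
By (\ref{m}), $K_YC'\geq(n-\epsilon)\chi(C')$ for large $q$. The same then
holds for the normalization of the image of $C'$. By Lemma~\ref{hecke} these
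images are dense, and only finitely many have degree below a given bound. Hence
$a(Y)\geq n-\epsilon$. \BOX\\

\noindent{\bf Proof of Corollary~\ref{abc}:} Choose $\epsilon$ and $\delta$
with $(1-\delta)(n-\epsilon)>a$, and take $D$ as above. Each of the dense set
of curves in (\ref{low}) satisfies
$$(1-\delta)(K_X+D)C-a\chi_D(C)>0.$$
It also carries a map $x_1:C\to\PP^1$ whose zeros and poles lie over $D$. Pull
$x_1$ back by $z\mapsto z^M$, and let $C_M$ be the normalization of a
component. Then $\mathrm{gon}\,C_M\leq\deg x_1$ and
$\deg(C_M/C)\geq M/\deg x_1$. The map $C_M\to C$ is unramified away from $D$,
so passing to $C_M$ multiplies the displayed quantity by $\deg(C_M/C)$. Thus
this quantity tends to infinity with $M$, while the gonality stays bounded and
the image in $X$ is unchanged. \BOX\\

We end with the example mentioned in the introduction. It is a family of
intermediate Jacobians in the sense of Griffiths \cite{Gr}.

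\begin{prop}
For every $m\geq1$ there is a compact complex manifold $J$ of dimension $2m+1$
with a dense set of compact curves of genus at least two satisfying
$K_JC=(m^2+1)\chi(C)$. The factor $m^2+1$ exceeds $\dim J$ when $m\geq3$.
\end{prop}

\noindent{\bf Proof:} Let $Q$ be an indefinite quaternion division algebra over
$\QQ$, with trace zero part $Q_0$. Let $\Gamma\subset SL_2(\RR)$ be a torsion
free subgroup of finite index in the norm one units of an order of $Q$. The
curve $S=\Gamma\backslash\HH$ is compact. Let $W$ be the space of real binary
forms of degree $2m-1$. The isotypic component of highest weight in
$Q\otimes Q_0^{\otimes(m-1)}$ is defined over $\QQ$ and becomes $W\oplus W$
over $\RR$. So $W\oplus W$ contains a $\Gamma$-stable lattice $\Lambda$.

For $\tau\in\HH$, let $F_\tau\subset W_\CC$ consist of the forms vanishing to
order at least $m$ at $\tau$. A real form in $F_\tau$ also vanishes to order at
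least $m$ at $\bar\tau$, so it is zero. Hence $W\to W_\CC/F_\tau$ is a real
linear isomorphism. The spaces $W_\CC/F_\tau$ form a holomorphic bundle
${\cal E}$ of rank $m$ on $S$. Dividing the fibres of
${\cal E}\oplus{\cal E}$ by $\Lambda$ gives a family of compact tori $J\to S$.

The bundle ${\cal E}$ consists of the $(m-1)$-jets of sections of a line bundle
of degree $(\frac12-m)\chi(S)$. Therefore
$$\deg{\cal E}=\sum_{j=0}^{m-1}\Big(j+\frac12-m\Big)\chi(S)
=-\frac{m^2}2\chi(S),$$
and $K_J$ is the pullback of a line bundle of degree $(m^2+1)\chi(S)$. The
torsion points of the fibres trace out compact curves that are unramified over
$S$. These curves are dense in $J$ and satisfy the stated equality. \BOX

\end{document}
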